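\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}[section]

\def\P{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Sharp bounds for mixing under monotone censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the lazy random walk on $\{0,1\}^n$, censored so that it never leaves a monotone set of measure $a$. We prove that its conductance and spectral gap are at least of order $a\log(e/a)/n$, which is best possible. We then prove that it mixes in $O(a^{-1}n\log n)$ steps, as conjectured by Cohen. This removes a factor $\log(e/a)$ from the bound of Chen and Peres. Finally, we show that the conjectured bound is attained, up to an absolute constant, for every $a\geq\exp(-n^{c})$. We close with two open problems.
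\end{abstract}

\section{Introduction}

\subsection{A motivating example}
Take critical percolation on a region made of $n$ hexagons, and let $A$ be the event that an open path joins the center to the boundary. The probability $a$ of this event tends to zero as the region grows. Rejection sampling produces a uniform element of $A$ after about $n/a$ coin tosses. One may instead start inside $A$ and refresh one random hexagon at a time, refusing any change that would cut the connection. Even without a constraint, such local updates need order $n\log n$ steps. There are thus two costs: a factor $1/a$ for the rarity of the event and a factor $\log n$ for locality. Do they add, multiply, or combine in a worse way? We will see that for the worst monotone event they multiply.

\subsection{Monotone sampling at density $a$}
A set $A\subset\{0,1\}^n$ is \emph{monotone} if it is closed upwards in the coordinatewise order. We write $\P$ and $\E$ for the uniform measure on the cube and its expectation. The letters $c,C$ denote positive absolute constants that may change from line to line.

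The censored chain $M_A$ replaces a uniformly chosen coordinate by a fair bit, unless the result would lie outside $A$. It is reversible for the uniform measure on $A$. Let $\tau_{mix}(M_A)$ be its total variation mixing time (with threshold $1/4$) and $\gamma(A)$ its spectral gap; see \cite{LPW}. The conductance of $A$ is
\[
\phi(A)=\min_{S\subset A,\ 0<|S|\leq|A|/2}\frac{|\partial_E S|}{n|S|},
\]
where $\partial_ES$ is the set of cube edges between $S$ and $A\setminus S$. Testing the spectral gap on indicators gives $\gamma(A)\leq\phi(A)$.

Put $a=\P(A)$. Ding and Mossel \cite{DM} proved that $\phi(A)\geq a/(16n)$ and deduced that $\tau_{mix}(M_A)=O(n^3/a^2)$. Fei and Ferreira Pinto \cite{FFP} proved that $\gamma(A)\geq a/(2n)$. Our first result improves the dependence on $a$ in both expansion bounds.

\begin{theorem}\label{thm:gap}
Every monotone set $A\subset\{0,1\}^n$ with $|A|\geq2$ and $\P(A)=a$ satisfies
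\[
\phi(A)\geq\gamma(A)\geq\frac{c\,a\log(e/a)}{n}.
\]
\end{theorem}

The example of \cite{DM} shows that this is the right order for all $a\geq2^{-n/2}$.

\begin{example}\label{ex}
Let $2m\leq n$, and let $A$ be the union of $A_1=\{x_1=\dots=x_m=1\}$ and $A_2=\{x_{m+1}=\dots=x_{2m}=1\}$. Then $2^{-m}\leq a\leq2^{1-m}$. The set $A_1\setminus A_2$ has $m2^{n-2m}$ boundary edges, so $\phi(A)\leq2m2^{-m}/n$.
\end{example}

Ding and Mossel asked whether the mixing time is $O(n\log n)$ for fixed $a$. Cohen \cite[p.~36]{Cohen} conjectured the stronger bound $O(a^{-1}n\log n)$; see also \cite[Section 1]{CP}. Chen \cite{CP} recently answered the question of Ding and Mossel, and an appendix to that paper by Peres gives the bound $13a^{-1}\log(e/a)\,n\log(en)$. We prove Cohen's conjecture in a slightly stronger form.

\begin{theorem}\label{thm:upper}
Every monotone set $A\subset\{0,1\}^n$ with $\P(A)=a>0$ satisfies
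\[
\tau_{mix}(M_A)\leq\frac{Cn}{a}\log\Big(2+\frac{n}{\log(e/a)}\Big).
\]
\end{theorem}

The full cube and Example~\ref{ex} give only a lower bound of order $n\log n+n/(a\log(e/a))$, which might suggest that the two costs add. They do not.

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$ and all $a\in[\exp(-n^{1/4000}),1]$, there is a monotone set $A\subset\{0,1\}^n$ with $\P(A)\geq a$ and
\[
\tau_{mix}(M_A)\geq\frac{c\,n\log n}{a}.
\]
\end{theorem}

\begin{cor}\label{cor}
In this range, the largest mixing time among monotone sets of measure at least $a$ is $\Theta(a^{-1}n\log n)$, with absolute implied constants.
\end{cor}

The argument of \cite{DM} combines a theorem on monotonicity testing \cite{GGLRS} with the FKG inequality \cite{FKG}. We prove Theorem~\ref{thm:gap} by repeating this combination along a chain of random subcubes, using the following $L^2$ form of the testing theorem.

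\begin{theorem}[Directed Poincar\'e inequality \cite{FFP}]\label{thm:FFP}
For every $g:\{0,1\}^n\to\mathbb R$ there is an increasing function $\tilde g$ such that
\[
\E(g-\tilde g)^2\leq\frac14\sum_{i=1}^n\E\big(g(x^{i\to0})-g(x^{i\to1})\big)_+^2,
\]
where $x^{i\to b}$ is $x$ with its $i$th coordinate set to $b$.
\end{theorem}

The plan for Theorem~\ref{thm:upper} is that of Chen and Peres \cite{CP}: apply a Poincar\'e inequality and hypercontractivity on random subcubes, use the result on truncated Green functions, and compare with the time spent on increasing weights. The new ingredients are Theorem~\ref{thm:gap} and the weights of Proposition~\ref{prop:weight}, for which the size of the subcube is chosen by a stopping rule. The proof of Theorem~\ref{thm:lower} is an explicit construction and can be read independently.

\subsection{Proof of Theorem~\ref{thm:gap}}
Put $\eta(z)=z\log(e/z)$, an increasing function on $[0,1]$. Functions on $A$ are extended by zero, but their level sets are always understood as subsets of $A$. With $x^{\oplus i}$ denoting $x$ flipped at $i$, define
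\[
\cE_A(f)=\frac14\sum_{i=1}^n\E\big[(f(x)-f(x^{\oplus i}))^2;\ x,x^{\oplus i}\in A\big].
\]
If $\bar f$ is the mean of $f$ on $A$, the inequality to be proved is
\begin{equation}\label{eq:poincare}
\eta(a)\,\E[(f-\bar f)^2;A]\leq C\cE_A(f).
\end{equation}

Let $[n]=S_0\supset S_1\supset\cdots$ be random sets, independent of $x$, where $S_{j+1}$ keeps each element of $S_j$ independently with probability $1/2$. From now on $\P$ and $\E$ include this randomness. The \emph{$j$-section} through $x$ is the subcube obtained by freeing the coordinates in $S_j$. Let $E_j$ denote averaging over the $j$-section, and let $\cE_j(f)$ be the energy $\cE_A(f)$ computed inside that subcube. Then
\begin{equation}\label{eq:mart}
2^j\cE_j(f)\text{ is a martingale with mean }\cE_A(f)
\end{equation}
for the filtration generated by $S_1,\dots,S_j$ and $(x_i)_{i\notin S_j}$. The average $T_j$ of $E_j$ over $S_j$ is the noise operator with correlation $1-2^{-j}$. Hypercontractivity \cite[Chapter 9]{OD} and H\"older's inequality give
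\begin{equation}\label{eq:hyper}
\E(E_jf)^2=\E[fT_jf]\leq\|f\|_{2-2^{-j}}^2\leq\P(f\neq0)^{2^{-j-1}}\,\E f^2.
\end{equation}

\begin{lemma}\label{lem:round}
Let $A$ be monotone, $f:A\to\mathbb R$ and $t<t'$. There is a monotone set $D'$ with
\[
\P(\{f\geq t'\}\setminus D')+\P(D'\setminus\{f\geq t\})\leq\frac{4\cE_A(f)}{(t'-t)^2}.
\]
\end{lemma}

\begin{proof}
Let $g=\min\{1,(f-t)_+/(t'-t)\}$ on $A$ and $g=0$ elsewhere. An upward edge along which $g$ decreases starts in $A$, and so lies in $A$. Theorem~\ref{thm:FFP} therefore gives an increasing $\tilde g$ with $\E(g-\tilde g)^2\leq\cE_A(f)/(t'-t)^2$. Let $D'$ be the set of points of the cube where $\tilde g\geq1/2$. The two sets in the statement are disjoint, and $|g-\tilde g|\geq1/2$ on both.
\end{proof}

\begin{lemma}\label{lem:cap}
Let $M\subset A$ be nonempty monotone sets and $f:A\to[0,1]$. Put $z=\P(M)$ and $d=\P(f=1)$. Suppose that either
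\[
\text{(i) } d\leq z\text{ and }\P(M\cap\{f>0\})\leq z/2,
\qquad\text{or}\qquad
\text{(ii) }\P(M\cap\{f>0\})\leq z^2/2.
\]
Then $\cE_A(f)\geq c\,d\,\eta(z)$.
\end{lemma}

\begin{proof}
Let $J\geq0$ be least such that $2^{-J}\log(1/z)<24$. Put $\beta_0=\beta_{J+1}=1$, and for $1\leq j\leq J$ put
\[
\beta_j=z^{2^{-j-2}}\leq\exp(-3\cdot2^{J-j}).
\]
For a set $B$ define truncated section densities by
\[
\psi_{J+1}(B)=\one_B,\qquad\psi_j(B)=\min\{\beta_j,E_j\psi_{j+1}(B)\}\quad(0\leq j\leq J).
\]
They are increasing functions of $x$ when $B$ is monotone. For $j\leq J$, induction gives $\psi_j(B)\leq\psi_j(B')+E_j\one_{B\setminus B'}$, and in particular $\psi_j(B)\leq E_j\one_B$. Suppose that $\P(B)\leq z$. By \eqref{eq:hyper}, the truncation at step $j\geq1$ lowers the mean by at most $\E(E_j\one_B)^2/\beta_j\leq\beta_j\P(B)$. Hence
\begin{equation}\label{eq:top}
\psi_0(B)\leq\P(B)\quad\text{and}\quad\E\psi_0(B)\geq0.9\,\P(B).
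\end{equation}

Let $t_0=0$ and $t_{j+1}=t_j+2^{j-J-3}$, so that $t_{J+1}<1/4$. Put $D_j=\{f\geq1-t_j\}$, $N_j=\{f\leq t_j\}$ and $\Delta_j=4^{J-j}\beta_{j+1}\cE_j(f)$. By \eqref{eq:mart},
\begin{equation}\label{eq:errors}
\sum_{j=0}^J\E\Delta_j=2^{-J}\cE_A(f)\sum_{j=0}^J8^{J-j}\beta_{j+1}\leq\frac{C\cE_A(f)}{\log(e/z)}.
\end{equation}
Fix all the sets $S_i$ and one $j$-section. Lemma~\ref{lem:round}, applied there to $f$ and to $-f$, gives monotone subsets $D',N'$ of the section such that $D_j\setminus D'$, $D'\setminus D_{j+1}$, $N_j\setminus N'$ and $N'\setminus N_{j+1}$ all have density at most $C4^{J-j}\cE_j(f)$ in it.

In case (i), the bound $\psi_{j+1}\leq\beta_{j+1}$ and the FKG inequality in the section give
\begin{align*}
\psi_j(D_j)\psi_j(N_j)&\leq E_j\psi_{j+1}(D')\cdot E_j\psi_{j+1}(N')+C\Delta_j\\
&\leq E_j[\psi_{j+1}(D')\psi_{j+1}(N')]+C\Delta_j\\
&\leq E_j[\psi_{j+1}(D_{j+1})\psi_{j+1}(N_{j+1})]+C\Delta_j.
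\end{align*}
Take expectations and sum over $j$. Since $D_{J+1}\cap N_{J+1}=\emptyset$, we get $\E[\psi_0(D_0)\psi_0(N_0)]\leq C\sum_j\E\Delta_j$. Applying \eqref{eq:top} to $D_0$ and to $M\cap N_0$ shows that the left side is at least $0.8\,d\,\P(M\cap N_0)\geq0.4\,dz$. Now use \eqref{eq:errors}.

In case (ii) we may assume $d>z$, since otherwise (i) holds. As $M$ is itself monotone, FKG applied to $\one_{D'}$ and $\psi_{j+1}(M)$ gives in the same way
\[
\E[\one_{D_j}\psi_j(M)]\leq\E[\one_{D_{j+1}}\psi_{j+1}(M)]+C\,\E\Delta_j.
\]
The left side is at least $0.9\,dz$ for $j=0$, whereas $\P(D_{J+1}\cap M)\leq z^2/2\leq dz/2$. We conclude again by \eqref{eq:errors}.
\end{proof}

We pass to general functions by Maz'ya's truncation argument \cite{Mazya}. For $f\geq0$ and $i\in\mathbb Z$, let $f_i=\min\{1,(2^{-i}f-1)_+\}$. Then
\[
\sum_i4^i\cE_A(f_i)\leq\cE_A(f),\qquad\sum_i4^i\P(f_i=1)\geq\E f^2/16.
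\]
So Lemma~\ref{lem:cap} gives $\eta(z)\E f^2\leq C\cE_A(f)$ in each of two cases: when $M=A$ and $\P(f>0)\leq a/2$, and when $\P(M\cap\{f>0\})\leq z^2/2$. Apply the first case to $(f-m)_+$ and $(m-f)_+$, where $m$ is a median of $f$ on $A$. This proves \eqref{eq:poincare} and Theorem~\ref{thm:gap}.\qed

\medskip
The second case applies to $(f-m)_+$ with $m=2z^{-2}\E[f;M]$, by Markov's inequality. Thus, for all monotone $M\subset A$ with $\P(M)=z>0$ and all $f\geq0$ on $A$,
\begin{equation}\label{eq:asym}
\eta(z)\,\E f^2\leq C\cE_A(f)+Cz^{-4}\,\E[f;M]^2.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:upper}}
On the full cube, a function supported on a set of measure $e^{-k}$ has energy at least $ck\,\E f^2$. This can fail on a monotone set, but it remains true with an increasing weight whose mean is of order $a$.

\begin{prop}\label{prop:weight}
There are absolute constants $c_1,C_1>0$ with the following property. If $A$ is monotone, $\P(A)=a>0$ and $k\geq C_1\log(e/a)$, then there is an increasing function $w:\{0,1\}^n\to[0,1]$ with $\E w\geq c_1a$ such that
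\[
\E[f^2w]\leq\frac Ck\,\cE_A(f)\qquad\text{for all $f\geq0$ on $A$ with }\P(f>0)\leq e^{-k}.
\]
\end{prop}

\begin{proof}
Let $s_*$ be a large absolute constant and $C_1=\max\{s_*,20\}$. Put $s_j=2^{-j}k$ for $0\leq j\leq J$, where $J$ is chosen so that $s_*\leq s_J<2s_*$.

\emph{Cores.} Let $M_j$ be the largest subset $M$ of $A$, possibly empty, such that $T_j\one_M\geq e^{-s_j/8}$ on $M$. It is the limit of the iteration $M\mapsto M\cap\{T_j\one_M\geq e^{-s_j/8}\}$ started from $A$, so it is monotone. Write
\[
z_j=E_j\one_A,\qquad Z_j=E_j\one_{M_j}.
\]
One can also reach $M_j$ by deleting offending points one at a time. Charge each pair in $(A\setminus M_j)\times A$ to the member deleted first. Since $T_j$ is symmetric, this gives
\begin{equation}\label{eq:prune}
\E[z_j(z_j-Z_j)]=\E[\one_{A\setminus M_j}T_j\one_A]\leq2e^{-s_j/8}a.
\end{equation}

Let $f$ be as in the statement, and put $g=f\one_{M_j}$ and $R_j=(E_jg)^2$. Apply \eqref{eq:poincare} to $M_j$ inside each $j$-section. Together with the definition of $M_j$, it yields
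\[
e^{-s_j/8}\,\E g^2-\E R_j\leq\E[Z_jE_jg^2-(E_jg)^2]\leq C2^{-j}\cE_A(f).
\]
By \eqref{eq:hyper} we have $\E R_j\leq e^{-s_j/2}\E g^2$. Therefore
\begin{equation}\label{eq:R}
2^j\,\E R_j\leq Ce^{-3s_j/8}\cE_A(f).
\end{equation}
Let $\chi_j=\one\{Z_j\geq e^{-s_j/16}\}$ and $Y_j=\chi_j\min\{Z_j,e^{-s_j/100}\}$. Then $\eta(Z_j)\geq s_jY_j/100$. So \eqref{eq:asym}, applied inside a $j$-section, gives
\begin{equation}\label{eq:local}
Y_jE_jf^2\leq\frac Ck\,2^j\big(\cE_j(f)+e^{s_j/4}R_j\big).
\end{equation}

\emph{The weight.} Let $\lambda$ be uniform in $[0.01,0.02]$ and independent of everything else, and put $\zeta_j=e^{-\lambda s_j}$. Let $\sigma$ be the first $j$ with $Z_j\leq\zeta_j$, or $\sigma=J$ if there is none. Given $\lambda$, this is a stopping time. Define
\[
w(x)=\E\Big[\sum_{j=0}^J\one\{\sigma\geq j\}\,\chi_j\min\{Z_j,\zeta_j\}\ \Big|\ x\Big].
\]
Every factor is increasing in $x$, so $w$ is increasing. Also $w\leq\sum_je^{-s_j/100}\leq1$.

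The $j$th summand is constant on $j$-sections. For $j=\sigma$ it is at most $Y_j$. For $j<\sigma$ it equals $\chi_j\zeta_j\one\{\zeta_j<Z_j\}$, and the average of this expression over $\lambda$ is at most $100Y_j/s_j$. Hence
\[
\E[f^2w]\leq\E[Y_\sigma E_\sigma f^2]+\sum_{j=0}^J\frac{100}{s_j}\,\E[Y_jE_jf^2].
\]
Insert \eqref{eq:local}. Optional stopping in \eqref{eq:mart} gives $\E[2^\sigma\cE_\sigma(f)]=\cE_A(f)$, and $\sum_j1/s_j\leq C$. By \eqref{eq:R} we have $\sum_j2^je^{s_j/4}\E R_j\leq C\cE_A(f)$. This proves the required inequality.

\emph{The mean of the weight.} Consider the events
\[
\mathcal B_j=\{z_j<e^{-s_j/100}z_{j-1}\}\quad(j\geq1),\qquad
\mathcal B_j'=\{z_j\geq e^{-s_j/20},\ Z_j<z_j/2\}\quad(j\geq0).
\]
We have $\P(\mathcal B_j,\,x\in A)=\E[z_j;\mathcal B_j]\leq e^{-s_j/100}a$. By \eqref{eq:prune},
\[
\P(\mathcal B_j',\,x\in A)=\E[z_j;\mathcal B_j']\leq2e^{s_j/20}\,\E[z_j(z_j-Z_j)]\leq4e^{-3s_j/40}a.
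\]
Since $s_*$ is large, with probability at least $a/2$ we have $x\in A$ and none of these events occurs. In that case $z_\sigma\geq e^{-s_\sigma/20}$. Indeed $z_0=a\geq e^{-k/20}$, and for $\sigma\geq1$ we have $z_\sigma\geq e^{-s_\sigma/100}\zeta_{\sigma-1}\geq e^{-s_\sigma/20}$. The event $\mathcal G=\{Z_\sigma\geq z_\sigma/2\geq e^{-s_\sigma/16}\}$ therefore occurs. On $\mathcal G$ the summand with $j=\sigma$ is at least $cz_\sigma$, because either $Z_\sigma\leq\zeta_\sigma$, or $\sigma=J$ and $\zeta_J\geq c$. Thus
\[
\E w\geq c\,\E[z_\sigma;\mathcal G]=c\,\P(\mathcal G,\,x\in A)\geq ca/2.\qedhere
\]
\end{proof}

We now run the chain in continuous time, refreshing each coordinate at rate one. Call it $X_t$, and write $\bP,\bE$ for its law. Its Dirichlet form with respect to the restriction of $\P$ to $A$ is $\cE_A$. Peres and Sousi \cite{PS} proved that the mixing time of the lazy version of a finite irreducible reversible chain is at most $C$ times the largest expected hitting time of a set of stationary measure at least $1/4$. So fix $B\subsetneq A$ with $\P(B)\geq a/4$, and start $X$ from a point that maximizes the expected hitting time $H=\bE\tau_B$. It suffices to prove that
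\begin{equation}\label{eq:goal}
H\leq\frac Ca\log\Big(2+\frac n{\log(e/a)}\Big).
\end{equation}

\paragraph{Splitting the trajectory.}
Let $G(x)$ be $2^n$ times the expected time spent at $x$ before $\tau_B$, so that $\E G=H$. Put $k_i=2^iC_2\log(e/a)$, where $C_2\geq C_1$ is a large constant, and let $I\geq0$ be least such that $k_I\geq n$. Define $D_{-1}=A\setminus B$ and $D_i=\{G>He^{k_i}\}$ for $0\leq i\leq I$. Then $\P(D_i)\leq e^{-k_i}$ for $i\geq0$, and in particular $D_I=\emptyset$. Let $\tau_i$ be the first time $X$ is outside $D_i$, so that
\[
0=\tau_I\leq\dots\leq\tau_0\leq\tau_{-1}=\tau_B.
\]

For $-1\leq i<I$, let $G_i\leq G$ be the part of $G$ contributed by the time interval $[\tau_{i+1},\tau_i)$. It vanishes off $D_i$. By Dynkin's formula, $\cE_A(G_i,g)=\bE g(X_{\tau_{i+1}})$ for every $g$ vanishing off $D_i$. In particular $G_i$ is harmonic on $D_{i+1}$, and the maximum principle gives $G_i\leq He^{k_{i+1}}$ everywhere. Put $\delta=He^{-k_{i+1}}$ and $f=\sqrt{G_i+\delta}-\sqrt\delta$. From $(\sqrt u-\sqrt v)^2\leq\frac14(u-v)\log(u/v)$ we get
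\[
\cE_A(f)\leq\tfrac14\,\cE_A\big(G_i,\log(1+G_i/\delta)\big)\leq\tfrac14\log(1+e^{2k_{i+1}})\leq k_{i+1}.
\]
Moreover $G_i\leq2f^2+\delta$. For $i\geq0$, let $w_i$ be the weight of Proposition~\ref{prop:weight} with $k=k_i$. Then $\E[G_iw_i]\leq C+He^{-k_{i+1}}$, and so
\begin{equation}\label{eq:budget}
\bE\sum_{i=0}^{I-1}\int_{\tau_{i+1}}^{\tau_i}w_i(X_t)\,dt\leq CI+He^{-k_0}.
\end{equation}
For $i=-1$, the function $f$ vanishes on a quarter of $A$, so $\E f^2\leq4\E[(f-\bar f)^2;A]$. Thus \eqref{eq:poincare} gives
\begin{equation}\label{eq:last}
\bE[\tau_B-\tau_0]\leq\frac{Ck_0}{\eta(a)}+He^{-k_0}\leq\frac Ca+\frac H{100}.
\end{equation}

\paragraph{Comparison with the uncensored chain.}
Let $X'$ be the stationary uncensored chain driven by the same updates. Only downward moves are censored, so $X_t\geq X_t'$ once every coordinate has been updated. With probability at least $0.99$ this happens by time $t_0=\log(100n)$.

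Let $N=\lceil aH/10\rceil$, and suppose that $N\geq R(I+1)$ for a large constant $R$. Divide $[t_0,t_0+N/a)$ into $N$ intervals of length $1/a$. If $\tau_0>t_0+N/a$, then all but at most $I$ of them contain no $\tau_i$. Each of these lies in a single $[\tau_{i+1},\tau_i)$, and we label it by that $i$. The labelling is determined by the places in which the $\tau_i$ fall. So the number of possible labellings is at most $\binom{N+I+1}{I}\leq\exp(N\log(2eR)/R)$.

Fix one such labelling, and let $\Sigma$ be the sum over labelled intervals of $\int w_i(X_t')\,dt$, where $i$ is the label. For any $g$ on the cube, the bound $0\leq w_i\leq1$ and the usual Poincar\'e inequality give
\[
\E w_i\cdot\E g^2\leq3\big(\operatorname{Var}g+\E[w_ig^2]\big)\leq3\big(\cE_{\{0,1\}^n}(g)+\E[w_ig^2]\big).
\]
Hence the semigroup of $X'$ killed at rate $w_i$ has $L^2$ norm at most $e^{-c_1/3}$ at time $1/a$. It follows that $\bE e^{-\Sigma}\leq e^{-c_1(N-I)/3}\leq e^{-c_1N/4}$. By a union bound, for large $R$, with probability at least $0.99$ we have $\Sigma\geq c_1N/8$ for all the labellings at once. The weights are increasing, so \eqref{eq:budget} and Markov's inequality give
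\[
\bP(\tau_0>t_0+N/a)\leq0.02+\frac{8(CI+He^{-k_0})}{c_1N}\leq0.1.
\]
The last step holds for large $R$ and $C_2$, because $I/N\leq1/R$ and $He^{-k_0}/N\leq10e^{-C_2}$.

Together with \eqref{eq:last}, this shows that $\bP(\tau_B>t)\leq1/5$ for $t=t_0+C/a+H/5$. The Markov property and the choice of the starting point give $H\leq t+H/5$, and hence $H\leq C(t_0+1/a)$. If instead $N<R(I+1)$, then $H\leq10R(I+1)/a$. Both bounds imply \eqref{eq:goal}, since $I+1\leq C\log(2+n/\log(e/a))$ and $\log\log(e/a)\leq1/a$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}
The full cube has mixing time of order $n\log n$, so we may assume that $a$ is less than a small absolute constant. We again refresh each coordinate at rate one.

The idea is as follows. Most coordinates form the \emph{fuel}, which starts at all ones and needs time of order $\log n$ of free motion to reach equilibrium. A few coordinates form the \emph{gate}. Every configuration whose gate lies in a set $\Gamma_0$, of measure about $a$, will belong to $A$. When the gate is away from $\Gamma_0$, a barrier holds the fuel in place. A fixed barrier would not suffice: the fuel would pass it during an early visit to $\Gamma_0$, and the gate would then be locked inside $\Gamma_0$. We therefore add \emph{registers}, which act as clocks. They periodically let the gate out and rebuild the barrier at the new position of the fuel. As a result, the fuel moves for only a fraction $O(a)$ of the time.

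\paragraph{The set.}
Let $1/h$ be the least multiple of $20$ exceeding $n^{1/400}$, and put
\[
\kappa=h^6,\qquad r=h^{-42},\qquad\iota=h^{100},\qquad J=1/(10h),\qquad Q=\lceil\kappa^{-1}\log n\rceil.
\]

The gate $y$ consists of $K$ blocks of $m$ bits. Let $\pi_m\leq e^{-m/8}$ be the probability that $m$ fair bits contain at least $3m/4$ ones. We take $m$ to be the least multiple of $4$ with $m\geq\frac1{10}\log(1/h)$ and $\pi_m\leq a$, and we take $K=\lceil2a/\pi_m\rceil$. For $i=0,1,2$, let $\Gamma_i$ be the event that some block has at least $3m/4-i$ ones. Then $2a\leq K\pi_m\leq3a$ and $\P(\Gamma_0)\geq1-e^{-2a}\geq a$. Since $\log(1/a)\leq h^{-1/10}$, we have $m=O(h^{-1/10})$. By minimality of $m$, either $2^m=O(h^{-1/10})$ or $\pi_m\geq\pi_{m-4}/16>a/16$. In both cases $K=O(h^{-1/10})$, so the gate has at most $h^{-1/4}$ bits.

The registers are indexed by $0,\dots,Q$, and each consists of $r$ pairs of bits. For register $p$ define the increasing functions
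\[
W_p=(\text{fraction of pairs other than }00)-\tfrac34,\qquad
U_p=(\text{fraction of pairs equal to }11)-\tfrac14,
\]
and put $\rho_p=\iota r(1+W_p)\in(0,2h^{58})$. A flip in the register changes exactly one of $W_p,U_p$, by $1/r$. Without censoring, their drift is given by
\begin{equation}\label{eq:ode}
\dot W=-\tfrac32W+\tfrac12U,\qquad\dot U=\tfrac12W-\tfrac32U.
\end{equation}
The solution started from $(\kappa,0)$ is
\[
w(t)=\tfrac\kappa2(e^{-t}+e^{-2t}),\qquad u(t)=\tfrac\kappa2(e^{-t}-e^{-2t}).
\]
On $[0,1/2]$, both $-w'$ and $u'$ are of order $\kappa$. Since one statistic falls while the other rises, monotone conditions can single out intervals of time. We use the intervals $[o_j,c_j]$, where
\[
o_j=(j-\tfrac12)h+2jh^4,\qquad c_j=jh+h^4,
\]
and we put $u_*=u(o_{J+1})<0.05\kappa$. Note that $w+4u$ has derivative $\kappa/2$ at zero and exceeds $\kappa$ on $(0,0.4]$, and that $u>u_*$ on $(o_{J+1},1]$.

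The gate and the registers use at most $h^{-49}$ bits in all. The remaining $n_1\geq n/2$ bits form the fuel. If $n_1/2+V$ of them are ones, put $s=\log(n_1/(2V))$, with $s=\infty$ when $V\leq0$. This is a decreasing function of the fuel.

Each of the following rules grants an \emph{allowance} when its condition holds. The indices range over $0\leq p,q\leq Q$ and $1\leq j\leq J$, and we call (A1)--(A4) the rules of register $p$.
\[
\begin{array}{lll}
&\text{condition}&\text{allowance}\\[2pt]
\text{(A0)}&y\in\Gamma_0&\infty\\
\text{(A1)}&W_p+4U_p\geq\kappa\ \text{ or }\ U_p\geq u_*&(p+\frac12)\kappa\\
\text{(A2)}&y\in\Gamma_1,\ \ W_p\geq w(c_j)+qh^{19},\ \ U_p\geq u(o_j)&q\kappa\\
\text{(A3)}&y\in\Gamma_1,\ \ W_p\geq w(c_j)+qh^{19},\ \ U_p\geq u(c_j+h^5)\quad&q\kappa+\rho_q\\
\text{(A4)}&y\in\Gamma_1,\ \ U_p\geq u_*,\ \ p<Q&(p+1)\kappa+\rho_{p+1}
\end{array}
\]
Let $F$ be the largest allowance granted, or $-\infty$ if there is none, and define
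\[
A=\{s\leq F\}.
\]
Since $F$ is increasing, $A$ is monotone. By (A0), $\P(A)\geq a$. Finite allowances are multiples of $\iota$. So, with $\bar s=\iota\lceil s/\iota\rceil$, a move outside the fuel is censored exactly when it would make $F<\bar s$.

We start with the fuel all ones, the gate all zeros, $(W_0,U_0)=(\kappa,0)$, and $(W_p,U_p)=(0,0)$ for $p\geq1$. This point lies in $A$ by (A1). Let $T=c_2a^{-1}\log n$ for a small constant $c_2$. We will show that
\begin{equation}\label{eq:slow}
\bP\big(s_t\leq\tfrac1{10}\log n\text{ for all }t\leq T\big)\geq0.9-o(1).
\end{equation}
This proves the theorem. Indeed, $\P(s\leq\frac1{10}\log n)\leq\exp(-n^{0.8}/4)=o(a)$ by Hoeffding's inequality, and with probability $1-o(1)$ the discrete chain makes at least $nT/2$ steps by time $T$.

\paragraph{A good event.}
Call the time intervals $[ih,(i+1)h)$ \emph{slots}. A slot is \emph{active} if $y$ visits $\Gamma_2$ during it. An update of the gate is \emph{critical} if $y\in\Gamma_2$ just before it; this includes every update that starts or ends in $\Gamma_1$. Register $p$ is \emph{born} at the first time $b_p$ when $W_p+4U_p\geq\kappa$. The \emph{phase} $\varphi$ of a slot is the last birth time at or before its left endpoint.

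Let $\zeta$ be the first time that one of the following happens: the time reaches $T$; $s$ exceeds $\frac1{10}\log n$; more than $(\log n)/(40h)$ slots have been active; or $y$ has stayed in $\Gamma_0$ for an unbroken period of length $1/20$. With probability $1-o(1)$, the following hold up to and including time $\zeta$.
\begin{itemize}
\item[(E1)] Take any register and one of the four kinds of move (raising or lowering $W_p$ or $U_p$). The number of such moves proposed in any interval $[t,t']$ differs from its compensator by at most $rh^{20}(1+t'-t)$. The martingale part of $s$ changes by at most $\iota(1+t'-t)/10$ on $[t,t']$.
\item[(E2)] No critical update is followed by another gate update within time $10h$. No critical update lies within $2h^2$ of $\varphi+\frac h2\mathbb Z$, where $\varphi$ is the phase of its slot.
\item[(E3)] No update outside the fuel that is made when $y\in\Gamma_2$ is followed by another update outside the fuel within time $10\iota$.
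\end{itemize}
For (E1), use Bernstein's inequality for martingales on unit time intervals. A register proposes moves at rate $r$, which gives failure probability $2\exp(-ch^{-2})$. The process $s$ has jumps $O(n^{-0.9})$ at rate at most $n$, which gives $2\exp(-c\iota^2n^{0.8})\leq2\exp(-cn^{0.3})$. Both bounds are $o(1/(QT))$. For (E2) and (E3), note that $y$ spends time at most $\log n$ in $\Gamma_2$ before $\zeta$, and only $O(h\log n)$ of this time is within $2h^2$ of $\varphi+\frac h2\mathbb Z$. So the expected number of violations is
\[
O\big((h^{-1/2}\cdot h+h^{-1/4}\cdot h+h^{-98}\iota)\log n\big)=o(1).
\]

We record some consequences of (E1)--(E3). The drift of $s$ is $1+O(n/V^2)=1+o(1)$ unless $s$ is within one jump of $F$, in which case it is negative. By considering the last time in $[t,t']$ at which the latter occurs, we obtain
\begin{equation}\label{eq:fuel}
\min\Big\{s_t+\frac{t'-t}2,\ \min_{[t,t']}F\Big\}-\frac\iota2\leq s_{t'}\leq s_t+2(t'-t)+\iota.
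\end{equation}
Let $t<t'$ be consecutive updates outside the fuel, with $y\in\Gamma_1$ between them, and let $F_t$ be the value of $F$ between them. Then $t'-t\geq10\iota$, and \eqref{eq:fuel} gives
\begin{equation}\label{eq:ratchet}
\bar s_{t'}\geq\min\{\bar s_t+(t'-t)/4,\ F_t\}\geq\min\{\bar s_t+\iota,\ F_t\}\geq\bar s_t.
\end{equation}
Call a time interval of length $O(h^{14})$ an \emph{instant}. For the registers, (E1) gives two facts.
\begin{itemize}
\item[(R1)] From any time on, a register follows \eqref{eq:ode} up to an error of $O(h^{20})$, plus at most $1/r$ for each censored move. This is because \eqref{eq:ode} contracts the $\ell^\infty$ norm by $e^{-t}$. Censoring during one instant contributes $O(h^{14})$.
\item[(R2)] Censoring only raises $W_p$ and $U_p$. So, while $U_p$ or $W_p+4U_p$ has drift at least $c\kappa$, it stays more than $4/r$ above any given level from one instant after reaching that level. While $W_p$ or $U_p$ has drift at most $-c\kappa$, it cannot rise by more than $O(h^{20})$ unless one of its own moves is censored.
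\end{itemize}

\begin{lemma}\label{lem:machine}
On the event {\rm(E1)--(E3)}, the following hold up to time $\zeta$.
\begin{itemize}
\item[(a)] A move of $y$ out of $\Gamma_0$, proposed at time $t$, is accepted if $(t-\varphi)\bmod h\geq h/2$. A move out of $\Gamma_1$ is accepted if $(t-\varphi)\bmod h<h/2$.
\item[(b)] After time $2\kappa$, the quantity $\bar s$ is constant on each time interval in which $y\notin\Gamma_1$.
\end{itemize}
\end{lemma}

\begin{proof}
We follow the chain from one birth to the next. If $p$ is the register born last, we call $t-b_p$ the \emph{age}. The induction hypothesis at the birth of $p$ has four parts.
\begin{itemize}
\item[(H1)] $(W_p,U_p)=(\kappa,0)+O(\kappa^2)$ and $p\kappa\leq s\leq(p+\frac12)\kappa$.
\item[(H2)] No move of a register with index above $p$ has been censored.
\item[(H3)] Suppose the registers with index below $p$ are not censored after the first instant. Then their rules grant $(p+\frac12)\kappa$ or more only when $y\in\Gamma_1$ and $t-b_p\in[o_j+h^4/2,\,c_j-h^4/2]$ for some $1\leq j\leq J$.
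\item[(H4)] If there was a previous birth, at time $b$, then $b_p-b>h$. Moreover, either $b_p-b\in h\mathbb Z+O(h^4)$, or there is no gate update in $[b_p,b_p+h]$.
\end{itemize}
These hold for $p=0$. The implied constants will be derived afresh at each birth, so they do not grow. By (H4) and (E2), at each critical update we have $b_p-\varphi\in h\mathbb Z+O(h^4)$. Hence no critical update occurs at an age within $h^2$ of $\frac h2\mathbb Z$. Note that $o_j$ and $c_j$ are within $h^3$ of $\frac h2\mathbb Z$.

We say that the \emph{handover} begins at the first time when either
\begin{itemize}
\item[(I)] the age is $c_j-h^5$ for some $1\leq j\leq J$, and $y\in\Gamma_1\setminus\Gamma_0$; or
\item[(II)] the condition of (A4) holds for $p$.
\end{itemize}

\emph{Step 1: before the handover.} We claim that, up to age $1$,
\begin{equation}\label{eq:track}
(W_p,U_p)=(w,u)(t-b_p)+O(\kappa^2).
\end{equation}
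As long as \eqref{eq:track} holds, the rules of $p$ behave as follows. After the first instant, (A1) holds and survives any single move. Rule (A3) never holds, since $h^5\gg\kappa$. Rule (A2) with index $j$ can hold only at ages within $O(\kappa)$ of $[o_j,c_j]$. If $y\in\Gamma_1$, it holds with $q=Q$, and survives any single register move, from one instant after $U_p$ reaches $u(o_j)$ until age $c_j-O(\kappa)$.

By (H3), the older registers are therefore not censored after the first instant, and they have no effect on which moves are censored. Registers above $p$ stay within $O(h^{20})$ of $(0,0)$ and grant nothing. They cannot be censored until (A3) or (A4) holds for $p$. Near the ages $c_j$, either $y\in\Gamma_0$ or $y\notin\Gamma_1$, so (A2) plays no role there. Thus register $p$ can be censored only in the first instant, and in the $J$ instants after $U_p$ reaches the levels $u(o_j)$. By (R1) these contribute $O(h^{13})=o(\kappa^2)$, which proves \eqref{eq:track}.

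At age $1$ the register lies in the region $\{W_p\leq0.3\kappa,\ U_p\leq0.15\kappa\}$, at distance at least $0.03\kappa$ from its boundary. In this region $W_p<w(c_J)$ and $W_p+4U_p<\kappa$. The only censored moves of the register are then those taking $U_p$ below $u_*$. The drift points strictly inwards on both faces of the region, so by (R2) the register never leaves it. All moves taking $U_p$ below $u_*$ are indeed censored, because $\bar s\geq(p+\frac12)\kappa$ from age $2\kappa$ on, by \eqref{eq:fuel}. So (A1) continues to hold. In particular, after age $2\kappa$ we have $\bar s=F=(p+\frac12)\kappa$ whenever $y\notin\Gamma_1$.

Before the handover, $y$ cannot remain in $\Gamma_1\setminus\Gamma_0$ while the age grows by $2h$. On the other hand, by (E2), it must stay there for time $10h$ before entering $\Gamma_0$. So it can enter $\Gamma_0$ only at an age below $2h$. By the definition of $\zeta$, the age is at most $1/20+2h$ whenever $y\in\Gamma_0$.

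\emph{Step 2: stopping the fuel.} Consider a handover of type (I). The gate has not changed during the last $h^2/2$ units of time, and it will not change during the next $h^2/2$. By \eqref{eq:fuel} we have $s\geq p\kappa+h^2/5$. So, until $U_p$ reaches $u(c_j+h^5)$,
\[
F=g\kappa,\qquad\text{where }g=\max\{q\leq Q:W_p\geq w(c_j)+qh^{19}\}.
\]
We have $Qh^{19}\leq\kappa^2$, and without censoring $W_p$ would fall below $w(c_j)$ by age $c_j+O(\kappa)$. Hence a first move of $W_p$ is censored at an age $c_j+O(\kappa)$. Let $q$ be the value of $g$ at this moment. Then $p+2\leq q<Q$ and $\bar s>(q-1)\kappa$. By \eqref{eq:ratchet} the last inequality persists at all later updates, so $g$ cannot decrease. By (R2) we have $W_p\leq w(c_j)+qh^{19}+O(h^{20})$, so $g$ cannot increase. After a further time $2\kappa$ we have $\bar s=F=q\kappa$. Meanwhile $U_p$ has drift $(1+o(1))u'(c_j)$, and so it reaches $u(c_j+h^5)$ at age $c_j+(1+o(1))h^5$. At that moment (A3) grants $q\kappa+\rho_q$.

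For a handover of type (II), put $q=p+1$. By Step 1 we had $y\notin\Gamma_1$ at age $c_J$. So $y$ entered $\Gamma_1$ at most $h$ before the handover, and by (E2) it stays fixed in $\Gamma_1\setminus\Gamma_0$ for the next $9h$. Just before the handover $\bar s=F=(q-\frac12)\kappa$, and now (A4) grants $q\kappa+\rho_q$.

\emph{Step 3: starting a new clock.} In both cases, \eqref{eq:ratchet} shows that by the next update $\bar s$ exceeds every allowance other than $q\kappa+\rho_q$. Censoring then keeps the condition for this allowance in force, and $F=q\kappa+\rho_q$ until $q$ is born. By \eqref{eq:ratchet} again, within time $5\kappa$ there is an update outside the fuel just before which $\bar s=F$. Each update raises $F$ by at most $\iota$, so the same equality holds just before every later one. Consequently every move that would lower $W_q$ is censored. Moves that raise $W_q$ occur at rate $r(\frac14-W_q)\geq r/5$. No move of $U_q$ is censored, and its drift is $O(\kappa)$. Thus $q$ is born within time $O(\kappa)$, with $U_q=O(\kappa^2)$. This gives (H1) and (H2) for $q$.

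\emph{Step 4: the old clocks.} After a handover of type (I),
\[
b_q=b_p+jh+h^4+O(h^5),
\]
which gives (H4). By (R1), register $p$ subsequently satisfies \eqref{eq:track} with error $O(\kappa h^5)$. Its rules (A1) and (A4) grant less than $(q+\frac12)\kappa$. So do its rules (A2) and (A3) with index at most $j$, because $W_p$ never again reaches $w(c_j)+(q+1)h^{19}$. Its rules with index $j'>j$ can hold only when
\[
t-b_p\in[o_{j'}-O(h^5),\ c_{j'}+O(h^5)].
\]
By (H3) for $p$, these intervals also contain all remaining times at which still older registers matter. In terms of the new age they are
\[
t-b_q\in\big[o_{j'-j}+(2j-1)h^4-O(h^5),\ c_{j'-j}-h^4+O(h^5)\big].
\]
Registers strictly between $p$ and $q$ were never censored and grant nothing. This proves (H3) for $q$.

After a handover of type (II), part (H4) follows from Step 2. All the intervals in (H3) for $p$ have passed, and $W_p<w(c_J)$ from now on, as in Step 1. The older registers thus grant at most $q\kappa+\rho_q$, which again gives (H3). The induction is complete.

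\emph{Step 5: conclusion.} During a handover, $y$ lies in $\Gamma_1$ and is not updated. So part (b) follows from Step 1. In the first case of (a), the age is at most $1/20+2h$ and lies in $[(j-\frac12)h+h^2,\,jh-h^2]$ for some $j$. Hence (A2) grants $Q\kappa>s$ after the move. In the second case, $y$ has been in $\Gamma_1\setminus\Gamma_0$ for time $10h$ and the handover has not begun, so the age is less than $c_1$. It therefore lies in $[h^2,\,h/2-h^2]$. We have had $F\leq(p+\frac12)\kappa$ since the birth of $p$. So $s\leq(p+\frac12)\kappa$, and (A1) permits the move.
\end{proof}

\paragraph{The motion of the gate.}
Realize a gate update by choosing a block, a rank in $[m]$ and a bit. We list the coordinates of the block with the ones first, and propose the bit at the coordinate of that rank. We now give each update a mark. If it is the only gate update in its slot, we mark it \emph{open} when $(t-\varphi)\bmod h\geq h/2$ and \emph{closed} otherwise, and we assign it a new, independent, uniform time in the slot. All other updates keep their times and receive independent fair marks. The phase is known when the slot begins. Hence the updates with their new times form a Poisson process with independent fair marks, and their order is unchanged.

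Use this process to drive an auxiliary gate $\tilde y$. It accepts all moves, except that lowering the weight of a block from $3m/4$ requires an open mark, and lowering it from $3m/4-1$ requires a closed mark. The blocks of $\tilde y$ are independent reversible chains. The stationary measure of a block has density proportional to $1$, $2$ and $4$ on weights below, equal to and above $3m/4-1$, respectively. Start $\tilde y$ from its stationary measure $\nu$.

On the good event and up to time $\zeta$, each block of $y$ has weight at most that of the same block of $\tilde y$ after the same number of updates. Indeed, the order could fail only if the two weights were equal and a downward move were accepted by $\tilde y$ but censored for $y$. Such a move would leave $\Gamma_0$ or $\Gamma_1$. By (E2) it would be alone in its slot, and so Lemma~\ref{lem:machine}(a) rules it out.

Comparing consecutive binomial coefficients gives $\nu(\Gamma_2)\leq4(1+3+9)K\pi_m\leq Ca$. By stationarity, $\tilde y$ visits $\Gamma_2$ in a given slot with probability at most $\nu(\Gamma_2)(1+Kmh)\leq Ca$. If $c_2$ is small, then with probability at least $0.9$ it does so in at most $(\log n)/(40h)$ of the slots meeting $[0,T]$.

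Next we bound the lengths of the visits to $\Gamma_0$. Let $f$ be a function on one block, $f_0=f-\E f$, and $D$ the set of points of weight at least $3m/4$. The entropy inequality and the log-Sobolev inequality $\operatorname{Ent}(f_0^2)\leq2\cE_{\{0,1\}^m}(f)$ (see \cite{OD}) give
\[
\frac m8\,\E[f_0^2;D]\leq\operatorname{Ent}(f_0^2)+\E f_0^2\cdot\log\E e^{m\one_D/8}\leq3\,\cE_{\{0,1\}^m}(f).
\]
Hence $\E[f^2;D]\leq(48/m)\cE_{\{0,1\}^m}(f)+2\pi_m\E f^2$. On one block, the stationary measure and the rates of $\tilde y$ are within constant factors of the uniform ones. Let $\tilde\cE$ be the Dirichlet form of $\tilde y$. Summing over blocks, we find that every function $f$ of the gate that vanishes off $\Gamma_0$ satisfies
\[
\nu(f^2)\leq\frac Cm\,\tilde\cE(f)+Ca\,\nu(f^2).
\]
Since $a$ is small, $\Gamma_0$ has Dirichlet eigenvalue at least $cm$. The probability that $\tilde y$ stays in $\Gamma_0$ throughout some interval $[i/50,(i+1)/50]\subset[0,T]$ is thus at most $CTae^{-cm}$. This is $o(1)$, because $m\geq c\log n$.

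So, with probability at least $0.9-o(1)$, the good event holds and $\zeta$ is caused neither by the number of active slots nor by a long stay in $\Gamma_0$. On this event each active slot contains at most one entry of $y$ into $\Gamma_1$. Lemma~\ref{lem:machine}(b) and the upper bound in \eqref{eq:fuel} then give
\[
s_\zeta\leq\kappa+(2h+2\iota)\frac{\log n}{40h}<\frac1{10}\log n.
\]
Hence $\zeta=T$. This proves \eqref{eq:slow} and the theorem.\qed

\subsection{Discussions and open problems}
We have not tried to optimize the exponent $1/4000$. Some restriction on $a$ is needed in Corollary~\ref{cor}, since Theorem~\ref{thm:upper} gives $o(a^{-1}n\log n)$ when $\log(1/a)=n^{1-o(1)}$. Below the range of Theorem~\ref{thm:lower} we do not know the order of the worst mixing time.

\begin{question}
For each fixed $\varepsilon>0$, does Corollary~\ref{cor} hold for all $a\geq\exp(-n^{1-\varepsilon})$, with constants depending on $\varepsilon$?
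\end{question}

The slow chain of Theorem~\ref{thm:lower} starts from a carefully prepared point. In practice one would start from the all-ones configuration, which lies in every nonempty monotone set.

\begin{question}
Does the chain started from $(1,\dots,1)$ always come within total variation distance $1/4$ of equilibrium in $O(n\log n+n/a)$ steps?
\end{question}

Finally, we mention some other work on this chain. Cohen \cite{Cohen} proved a spectral gap bound of order $a/n^2$ by canonical paths. Chang, Sun and Yu \cite{CSY} gave an inductive proof of the bound of order $a/n$ from \cite{FFP}. Oliveira Santos, Tripathi and Youssef \cite{OSTY} proved a log-Sobolev inequality of the optimal order for a uniformly random monotone set. They also showed that it fails for some monotone sets of constant measure. Thus Theorem~\ref{thm:upper} cannot be obtained from the log-Sobolev constant alone, and Proposition~\ref{prop:weight} serves as a substitute that holds for every monotone set.

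\end{document}
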